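\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Sharp transference theorems with weights involving both regular and uniform exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\renewcommand{\vec}[1]{\mathbf{#1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\newcommand{\tr}[1]{{#1}^\top}

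\begin{document}

\maketitle

\begin{abstract}
  We strengthen German's weighted version of Dyson's inequality by taking the uniform exponent into account, and show that the new bound is attained, in all dimensions and for all weights, once the regular exponent is large. For a pair of real numbers we determine the joint spectrum of all four weighted exponents, which extends Laurent's theorem to arbitrary weights.
\end{abstract}

\section{Introduction}\label{sec:intro}

The transference principle of A.\,Ya.\,Khintchine \cite{khintchine} relates simultaneous rational approximation of several numbers to small values of the linear form having these numbers as coefficients. F.\,Dyson \cite{dyson} extended it to an arbitrary matrix
\[\Theta=(\theta_{ij})\in\R^{n\times m},\qquad m+n\geq3.\]
Let $\omega$ (resp.\ $\hat\omega$) be the supremum of those $\gamma$ for which the system
\[|\vec x|\leq T^{1/m},\qquad|\Theta\vec x-\vec y|\leq T^{-\gamma/n}\]
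has a nonzero integer solution for an unbounded set of $T>1$ (resp.\ for all large $T$). Let $\tr\omega$, $\tr{\hat\omega}$ be the same quantities for $\tr\Theta$. Dyson's inequality is
\[\tr\omega\geq\frac{n-1+m\omega}{n+(m-1)\omega}.\]

More can be said if the uniform exponents are known. For $n=1$, $m=2$ M.\,Laurent \cite{laurent} proved that the identity of V.\,Jarn\'{i}k \cite{jarnik38} and two inequalities,
\begin{equation}\label{eq:Laurent}
  \tr{\hat\omega}+\hat\omega^{-1}=2,\qquad
  \frac{2\,\omega\,\hat\omega\,\tr{\hat\omega}}{\omega+\hat\omega}\leq\tr\omega\leq\frac{2\omega}{\hat\omega}-\tr{\hat\omega},
\end{equation}
describe all the possible quadruples of exponents. Lower bounds for $\tr\omega$ in terms of $\omega$ and $\hat\omega$ were then found by Y.\,Bugeaud and M.\,Laurent \cite{bugeaud_laurent} for $\min(m,n)=1$, and by O.\,N.\,German \cite{german12} for all $m$, $n$. The cases of equality in the former were described by J.\,Schleischitz \cite{schleischitz}.

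For approximation with weights an analogue of Dyson's inequality was obtained by S.\,Chow, A.\,Ghosh, L.\,Guan, A.\,Marnat and D.\,Simmons \cite{cggms}. German \cite{german20} improved it and proved a separate transference theorem for uniform exponents (see also \cite{german22}, \cite{summerer} and the survey \cite{german23}). Marnat \cite{marnat} showed that Jarn\'{i}k's identity breaks down when the weights are unequal. He reports there that his thesis \cite{marnat_thesis} contains weighted relations of Laurent's type, and that no construction shows them to be best possible.

Our purpose is to find the optimal lower bound for the weighted $\tr\omega$ in terms of $\omega$ and $\hat\omega$ for large $\omega$, and to prove Laurent's theorem in full for arbitrary weights.

The results are stated in Sections \ref{sec:weighted} and \ref{sec:two}. Section \ref{sec:bound} contains the proof of the new inequality, and Section \ref{sec:sharp} that of its optimality. Sections \ref{sec:necessity} and \ref{sec:sufficiency} deal with the joint spectrum.

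\section{Weighted setting}\label{sec:weighted}

Fix weights $\sigma_1\geq\ldots\geq\sigma_m>0$ and $\rho_1\geq\ldots\geq\rho_n>0$ with $\sum\sigma_j=\sum\rho_i=1$, and set
\[|\vec x|_{\pmb\sigma}=\max_j|x_j|^{1/\sigma_j},\qquad|\vec y|_{\pmb\rho}=\max_i|y_i|^{1/\rho_i},\qquad R_l=\rho_1+\ldots+\rho_l,\quad R_0=0.\]

\begin{definition}
  From now on $\omega$ (resp.\ $\hat\omega$) is the supremum of those $\gamma$ for which
  \[|\vec x|_{\pmb\sigma}\leq T,\qquad|\Theta\vec x-\vec y|_{\pmb\rho}\leq T^{-\gamma}\]
  has a nonzero solution $(\vec x,\vec y)\in\Z^{m+n}$ for an unbounded set of $T>1$ (resp.\ for all large $T$). Replacing $(\Theta,\pmb\sigma,\pmb\rho)$ with $(\tr\Theta,\pmb\rho,\pmb\sigma)$ defines $\tr\omega$ and $\tr{\hat\omega}$.
\end{definition}

All four exponents lie in $[1,+\infty]$. Theorem 1 of \cite{german20} states that
\begin{equation}\label{eq:German}
  \tr\omega\geq\frac{\sigma_m(1-\rho_n)+\rho_n\omega}{\sigma_m+(1-\sigma_m)\rho_n\omega}.
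\end{equation}
Given real $A\geq\alpha\geq1$ and $1\leq l\leq n$, set
\begin{align*}
  \Phi_l^0&=\frac{\sigma_mR_{l-1}+\rho_lR_lA}{\sigma_m+(1-\sigma_m)\rho_lA},\\
  \Phi_l^+&=\frac{R_{l-1}(\sigma_{m-1}+\sigma_m\alpha/A)+R_l(\rho_l\alpha-\sigma_m)}
                 {(1-\sigma_m)(\sigma_{m-1}+\sigma_m\alpha/A)+(1-\sigma_m-\sigma_{m-1})(\rho_l\alpha-\sigma_m)}
          &&(m\geq2,\ \rho_l\alpha\geq\sigma_m),\\
  \Phi_l^-&=\frac{R_{l-1}(\rho_lA+\rho_{l-1}\alpha)+R_{l-2}(\sigma_m-\rho_l\alpha)}
                 {(1-\sigma_m)(\rho_lA+\rho_{l-1}\alpha)+\sigma_m-\rho_l\alpha}
          &&(l\geq2,\ \rho_l\alpha<\sigma_m).
\end{align*}
The last two are defined only under the conditions in brackets. Let $\Phi(\alpha,A)$ be the largest of all these numbers. Call $\Theta$ \emph{nondegenerate} if $1,\theta_{11},\ldots,\theta_{1m}$ are linearly independent over $\Q$.

\begin{theorem}\label{t:bound}
  If $\Theta$ is nondegenerate, $\hat\omega\geq\alpha$ and $\omega\geq A$, then $\tr\omega\geq\Phi(\alpha,A)$.
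\end{theorem}

\begin{theorem}\label{t:sharp}
  Let $\alpha\geq1$, and let $\alpha<\rho_1^{-1}$ if $m=1$. There is $A_0=A_0(\alpha,\pmb\sigma,\pmb\rho)$ such that for every $A\geq A_0$ some nondegenerate $\Theta$ satisfies
  \[\hat\omega\geq\alpha,\qquad\omega\geq A,\qquad\tr\omega=\Phi(\alpha,A).\]
  If $m\geq2$, one can have $\hat\omega=\alpha$ and $\omega=A$.
\end{theorem}

For $m=1$ every nondegenerate $\Theta$ has $\hat\omega\leq\rho_1^{-1}$ by \cite[Proposition 1]{german20}, so only one value of $\alpha$ is left out.

\paragraph{Comparison with \eqref{eq:German}.}

The right hand side of \eqref{eq:German} is $\Phi_n^0$ with $A=\omega$, and $\Phi_l^0$ is the same bound applied to the first $l$ rows of $\Theta$. The uniform exponent enters through $\Phi_l^\pm$. For $n=1$ we have $\Phi_1^+>\Phi_1^0$ whenever $\alpha>1$. For any $n$ and $m\geq2$ the bound \eqref{eq:German} stays below $(1-\sigma_m)^{-1}$, whereas $\Phi_n^+\to(1-\sigma_m-\sigma_{m-1})^{-1}$ as $\alpha$ and $A/\alpha$ grow.

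For equal weights $\Phi_n^0$, $\Phi_n^\pm$ are the three bounds of \cite{german12}. For unequal weights the terms with $l<n$ matter. For instance, let $m=1$, $\pmb\rho=(\frac25,\frac25,\frac15)$, $\alpha=2$. Then \eqref{eq:German} gives $(A+4)/5$ and $\Phi_3^-=(4A+22)/15$, while the optimal bound for large $A$ is $\Phi_2^-=(4A+8)/5$.

\section{Case of one linear form in two variables}\label{sec:two}

For $m+n=3$ we find all the relations between the four exponents, with no restriction on their range. By symmetry we may take $n=1$, $m=2$, $\Theta=(\theta_1,\theta_2)$.

\begin{theorem}\label{t:spectrum}
  Let $n=1$, $m=2$. A point $(A,\alpha,B,\beta)\in[1,+\infty]^4$ equals $(\omega,\hat\omega,\tr\omega,\tr{\hat\omega})$ for some nondegenerate $\Theta$ if and only if either it is $(+\infty,+\infty,+\infty,\sigma_1^{-1})$, or $\alpha<+\infty$ and, with $g=A/\alpha$, $h=B/\beta$,
  \begin{gather}
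    \sigma_1\beta+\sigma_2\alpha^{-1}\geq1,\qquad\sigma_2\beta+\sigma_1\alpha^{-1}\leq1,\qquad\sigma_1\beta\leq1,\label{eq:C1}\\
    \min(g,h)\geq\alpha\beta,\label{eq:C2}\\
    \frac\alpha h\leq\sigma_1+\frac1g\min\Big(\sigma_2,\ (\beta^{-1}-\sigma_1)h\Big),\label{eq:C3}\\
    \frac g\beta\geq\sigma_1+h\max\Big(\sigma_2,\ \frac{\alpha-\sigma_1}g,\ \frac{\sigma_1(\alpha-\sigma_1)}\alpha\Big),\label{eq:C4}\\
    A\geq\sigma_1^2B.\label{eq:C5}
  \end{gather}
  For $h=+\infty$ conditions \eqref{eq:C3}--\eqref{eq:C5} mean that $g=+\infty$.
\end{theorem}

The necessity of \eqref{eq:C1}, also for $\alpha=+\infty$, is proved in \cite[Section 3]{german20}. Marnat's examples \cite{marnat} show that \eqref{eq:C1} is sharp for $\alpha>3\sigma_1$. German asked in \cite{german20} whether this holds for every $\alpha\geq1$, and Theorem \ref{t:spectrum} shows in particular that it does.

For $\sigma_1=\sigma_2$ the conditions reduce to \eqref{eq:Laurent}. The terms with $\sigma_2$ in \eqref{eq:C3} and \eqref{eq:C4} are the direct analogues of Laurent's inequalities, and we claim no novelty for them (cf.\ \cite{marnat_thesis}). For unequal weights they do not suffice. For example, if $g=\alpha\beta$ and the inequalities \eqref{eq:C1} are strict, they allow $h>g$, but the middle term in \eqref{eq:C4} forces $h=g$.

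For $m+n\geq4$ we determine neither the whole joint spectrum, nor the optimal bound for $A<A_0$.

\section{Refinement of Dyson's transference with weights}\label{sec:bound}

Here we prove Theorem \ref{t:bound}. The idea of using a pair of consecutive best approximations comes from \cite{bugeaud_laurent} and \cite{german12}. Throughout the paper logarithms are to base $2$, $\|\cdot\|$ is the distance to $\Z$, and $g=A/\alpha$.

\subsection{Dual lattices and parallelepipeds}

Let $\Theta_l$ consist of the first $l$ rows of $\Theta$. The lattices
\[\La_l=\{(\vec x,\Theta_l\vec x-\vec y)\},\qquad\La_l^\ast=\{(\vec x-\tr{\Theta_l}\vec y,\vec y)\}\qquad(\vec x\in\Z^m,\ \vec y\in\Z^l)\]
are unimodular and mutually dual. We omit the index if $l=n$. Padding with zeros embeds $\La_l^\ast$ into $\La^\ast$. In $\R^{m+l}$ consider
\[\cP(t,s)=\big\{|z_j|\leq2^{\sigma_jt},\ |z_{m+i}|\leq2^{-\rho_is}\big\},\qquad
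  \cQ(t,s)=\big\{|z_j|\leq2^{-\sigma_jt},\ |z_{m+i}|\leq2^{\rho_is}\big\},\]
where $j\leq m$, $i\leq l$. The next fact is well known (cf.\ \cite{gillet_soule}).

\begin{lemma}\label{l:count}
  $\#(\cP(t,s)\cap\La_l)\asymp2^{t-R_ls}\,\#(\cQ(t,s)\cap\La_l^\ast)$.
\end{lemma}

\begin{proof}
  For any lattice $\Gamma$ in $\R^d$ a translate of $[0,1]^d$ contains at most $\#(\Gamma\cap[-1,1]^d)$ of its points. Hence the latter number is $\asymp\sum_{\vec z\in\Gamma}e^{-\pi\langle\vec z,\vec z\rangle}$. Rescale both parallelepipeds to the cube and apply Poisson summation.
\end{proof}

The numbers $\Phi_l^0$, $\Phi_l^\pm$ come from the functions
\begin{align*}
  \Delta_l^0(t,s)&=\min\big(\sigma_m(t-1),\ \rho_l(A-s)\big),\\
  \Delta_l^+(t,s)&=\min\big(\sigma_m(t-1)+\sigma_{m-1}(t-g),\ \rho_l(A-s)+\sigma_m(t-g)\big),\\
  \Delta_l^-(t,s)&=\min\big(\sigma_m(t-1)+\rho_l(\alpha-s),\ \rho_l(A-s)+\rho_{l-1}(\alpha-s)\big).
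\end{align*}

\begin{lemma}\label{l:vertex}
  Let $\bullet\in\{0,+,-\}$ and let $\Phi_l^\bullet$ be defined.

  \textup{(i)} There is a unique point $(t,s)$, the \emph{vertex}, at which both terms in $\Delta_l^\bullet$ equal $t-R_ls$. It satisfies $s>0$ and $t/s=\Phi_l^\bullet$.

  \textup{(ii)} If $s>0$ and $t\geq\Phi_l^\bullet s$, then $\Delta_l^\bullet(t,s)\leq t-R_ls$.
\end{lemma}

\begin{proof}
  For $\bullet=0,+,-$ the inequality $t-R_ls<\Delta_l^\bullet(t,s)$ means, respectively,
  \begin{align*}
    R_ls-(1-\sigma_m)t&>\sigma_m,& t-R_{l-1}s&<\rho_lA;\\
    R_ls-(1-\sigma_m-\sigma_{m-1})t&>\sigma_m+\sigma_{m-1}g,&(1-\sigma_m)t-R_{l-1}s&<(\rho_l\alpha-\sigma_m)g;\\
    R_{l-1}s-(1-\sigma_m)t&>\sigma_m-\rho_l\alpha,& t-R_{l-2}s&<\rho_lA+\rho_{l-1}\alpha.
  \end{align*}
  Each system has the form $as-bt>P$, $ct-ds<Q$ with nonnegative coefficients, $P>0$, $ac>bd$, and $\Phi_l^\bullet=(aQ+dP)/(cP+bQ)$. Solving the two equations gives (i). The two inequalities imply $P(ct-ds)<Q(as-bt)$, which gives (ii).
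\end{proof}

\subsection{Proof of Theorem \ref{t:bound}}

Fix $l$. For $\vec z\in\La_l$ let $q(\vec z)$ be the least $t$, and $N(\vec z)$ the greatest $s$, with $\vec z\in\cP(t,s)$. As $\Theta$ is nondegenerate, there is an infinite sequence of best approximations $\vec v_k\in\La_l$ (see \cite[Section 4]{cggms}). The numbers $q_k=q(\vec v_k)$, $N_k=N(\vec v_k)$ increase strictly, so consecutive points are linearly independent. Deleting rows can only increase $N$, whence
\[\limsup N_k/q_k\geq A,\qquad\liminf N_k/q_{k+1}\geq\alpha.\]
Let $k$ run over a sequence realising the upper limit, and let $T=T(k)\to\infty$. Say that a point has \emph{profile} $(a,b)$ if $q\leq(a+o(1))T$ and $N\geq(b-o(1))T$.

Let $(t,s)$ be the vertex corresponding to some $\Phi_l^\bullet$. We may assume $t/s>1$, so that $\Delta=t-R_ls>0$. Rescale $\cP(tT,sT)$ to the cube. The coordinates of a point with profile $(a,b)$ become at most $2^{-\sigma_j(t-a)T+o(T)}$ and $2^{-\rho_i(b-s)T+o(T)}$. We claim that there are $r<m+l$ independent points of $\La_l$, with $r=1$ or $2$, all of whose rescaled $r\times r$ minors are at most $2^{-\Delta T+o(T)}$.

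If $\Delta\leq\Delta_l^0(t,s)$, take $T=q_k$ and the single point $\vec v_k$, of profile $(1,A)$. This covers $\bullet=0$, as well as $\bullet=+$ with $t\leq g$, and $\bullet=-$ with $s\geq\alpha$.

Let $\bullet=+$ and $t>g$. With $T=N_k/A$ the points $\vec v_k$, $\vec v_{k+1}$ have profiles $(1,A)$, $(g,A)$. At the vertex $\rho_l(A-s)\geq\sigma_m(t-1)\geq\sigma_m(t-g)>0$. Hence a minor in two of the first $m$ coordinates is controlled by the first term of $\Delta_l^+$, and every other minor by the second term.

Let $\bullet=-$ and $s<\alpha$. With $T=q_k$ the points $\vec v_{k-1}$, $\vec v_k$ have profiles $(1,\alpha)$, $(1,A)$. Now $\sigma_m(t-1)\geq\rho_l(A-s)\geq\rho_l(\alpha-s)>0$. Hence a minor in two of the last $l$ coordinates is controlled by the second term of $\Delta_l^-$, and every other minor by the first term. The claim is proved.

Replace $(t,s)$ with $(t',s')=(t-\e,s+\e)$. Each minor gets multiplied by at most $2^{\e wT}$, where $w<1+R_l$ is the largest sum of $r$ weights. By the pigeonhole principle in the sublattice generated by our points, $\cP(t'T,s'T)$ contains at least $2^{(\Delta-\e w)T-o(T)}$ points of $\La_l$. But $t'-R_ls'=\Delta-\e(1+R_l)$. So by Lemma \ref{l:count} there is a nonzero point of $\La_l^\ast$ in $\cQ(t'T,s'T)$ for large $k$. Thus $\tr\omega\geq t'/s'$, and it remains to let $\e\to0$. \qed

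\section{Optimality}\label{sec:sharp}

Here we prove Theorem \ref{t:sharp}. Fix $\alpha$, let $g$ be large in terms of $\alpha$ and the weights, and set
\[B=\Phi(\alpha,A),\qquad q_k=g^k,\qquad N_k=Aq_k=\alpha q_{k+1}\qquad(k\geq k_0),\]
with $k_0$ large. We write $X\lle Y$ for $X\leq2^{o(q_k)}Y$. We shall construct a random matrix, almost surely nondegenerate, with $\hat\omega\geq\alpha$, $\omega\geq A$ and
\begin{equation}\label{eq:goal}
  \mathbb E\,\#(\cQ(Bs,s)\cap\La^\ast)\leq2^{o(s)}.
\end{equation}
This is enough. Indeed, by Markov's inequality and the Borel--Cantelli lemma, the number of points itself is almost surely $2^{o(s)}$ for integer $s\to\infty$. If $\tr\omega$ exceeded $B$, the multiples of a good approximation would give $2^{\e s}$ points for some $\e>0$ and infinitely many $s$. So $\tr\omega\leq B$, and Theorem \ref{t:bound} gives equality.

\subsection{A linear congruence with random coefficients}

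We use a standard consequence of Weil's bound for Kloosterman sums (see \cite{shparlinski}). For a prime $D\nmid c$, the congruence $yj\equiv c\pmod D$ has $YJ/D+O(D^{1/2+o(1)})$ solutions with $y$, $j$ in given intervals of lengths $Y,J\leq D$.

\begin{lemma}\label{l:congruence}
  Let $D$ be prime, $l\leq n$, and $D^{-1/(4n+8)}\leq\eta\leq1$. Let $j_1,\ldots,j_l$ be independent, each uniformly distributed on at least $\eta D$ consecutive nonzero residues. Let $1\leq Y_0\leq\eta^{n+1}D$ and $Y_1\geq\ldots\geq Y_l\geq1$. Then the expected number of integer solutions of
  \[y_1j_1+\ldots+y_lj_l\equiv y_0\pmod D,\qquad|y_i|\leq Y_i\quad(0\leq i\leq l),\]
  is at most $D^{o(1)}(1+Y_0Y_1\cdots Y_l/D)$.
\end{lemma}

\begin{proof}
  Let $Y_1\geq\eta^{n+1}D$. Fix all the variables except $y_1$ and $j_1$. Since $\eta^{n+2}D\geq D^{3/4}$, the quoted estimate shows that the expected number of suitable $y_1\neq0$ is $O(Y_1/D)$; for $c\equiv0$ this is trivial. The solutions with $y_1=0$ are counted by induction on $l$, the case $l=0$ being obvious.

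  Let $Y_1<\eta^{n+1}D$. Majorise the distributions of the $j_i$ and the indicator of $|y_0|\leq Y_0$ by multiples of shifted Fej\'er kernels, and detect the congruence by additive characters. The expectation is then at most $O(Y_0/D)$ times the number of tuples $(\nu,y_1,\ldots,y_l)$ such that $|\nu|<D/(2Y_0)$, $|y_i|\leq Y_i$, and each $\nu y_i$ is congruent to some $w_i$ with $|w_i|\leq\eta^{-1}$.

  The tuples with $\nu=0$ contribute $O(Y_0\cdots Y_l/D)$, and those with all $y_i=0$ contribute $O(1)$. In any other tuple $\nu$ divides a nonzero number $w_i+\ell D$ with $|\ell|\leq1+Y_1/Y_0$. By the divisor bound this leaves $D^{o(1)}\eta^{-1}(1+Y_1/Y_0)$ values of $\nu$, each occurring in $O(\eta^{-n})$ tuples. Their contribution is at most $D^{o(1)}\eta^{-n-1}(Y_0+Y_1)/D\leq D^{o(1)}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp} for $m\geq2$}

Write $\sigma=\sigma_m$, $\sigma'=\sigma_{m-1}$. Note that $B$ is bounded independently of $g$, and
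\begin{equation}\label{eq:B_large}
  (1-\sigma)B\geq(1-\sigma)\Phi_n^0\geq1-O(1/g).
\end{equation}

\paragraph{Construction.}

Choose primes $D_k\asymp2^{\sigma'q_{k+1}+\sigma q_k}$. Starting with a primitive vector whose first coordinate is $1$, choose successively $\vec x_k=(x_{k1},x_{k2})\in\Z^2$ with
\[\det(\vec x_{k+1},\vec x_k)=D_k,\qquad x_{k2}\asymp2^{\sigma q_k}.\]
Each $\vec x_{k+1}$ is primitive, as $0<x_{k+1,2}<D_k$. Summing the increments of $x_{k1}/x_{k2}$ gives $|x_{k1}|\ll k2^{\sigma'q_k}$. Define $\vec x_k^\perp$ by $\langle\vec x,\vec x_k^\perp\rangle=\det(\vec x,\vec x_k)$. For each $i\leq n$ independently set
\[\pmb\theta_i^{(k_0)}=\vec0,\qquad\pmb\theta_i^{(k+1)}=\pmb\theta_i^{(k)}+\lambda_{ik}D_k^{-1}\vec x_{k+1}^\perp,\]
where $\lambda_{ik}$ is chosen uniformly among the numbers in $[2^{-\rho_iN_k},2^{1-\rho_iN_k}]$ that make $\langle\vec x_{k+2},\pmb\theta_i^{(k+1)}\rangle$ an integer. They form a progression with difference $D_k/D_{k+1}$. The limit $\pmb\theta_i$ is within $O(2^{-\rho_iN_k})$ of $\pmb\theta_i^{(k)}$.

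Let $\pmb\theta_i$ fill the last two places in the $i$-th row of $\Theta$, and let the other entries be independent and uniform in $[0,1]$. We have $\|\langle\vec x_k,\pmb\theta_i\rangle\|\ll2^{-\rho_iN_k}$, so $\omega\geq A$ and $\hat\omega\geq\alpha$. For a fixed nonzero $\vec x\in\Z^2$ and large $k$, a prescribed value of $\langle\vec x,\pmb\theta_1\rangle$ confines $\lambda_{1k}$, given the earlier choices, to an interval of length $O(D_k2^{-\rho_1N_{k+1}})$. The probability of this tends to $0$, so $\Theta$ is almost surely nondegenerate.

Both $\langle\vec x_k,\pmb\theta_i^{(k)}\rangle$ and $\langle\vec x_{k+1},\pmb\theta_i^{(k)}\rangle$ are integers. Therefore, with $D=D_k$,
\[\pmb\theta_i^{(k)}\equiv j_iD^{-1}\vec x_k^\perp\pmod{\Z^2},\qquad j_i\in\Z.\]
Given the earlier choices, $j_i$ is uniform on at least $\eta D$ consecutive residues, where $\eta=2^{-(\alpha+2)q_k}$. These residues are nonzero, because $\langle\vec x_{k-1},\pmb\theta_i^{(k)}\rangle\notin\Z$.

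\paragraph{Conditions on a point of $\La^\ast$.}

Set $M=(n+2)(\alpha+2)/\sigma'$. We count the points of $\La^\ast$ in $\cQ(t,s)$ in two situations:
\[\text{(a)}\quad Mq_k\leq s<Mq_{k+1},\ \ t=Bs;\qquad\qquad\text{(b)}\quad s=N_k-C,\ \ t=q_{k+1},\]
with a large constant $C$. In both $t,s=O(q_{k+1})$ uniformly in $g$. So, for large $g$, at the cost of doubling the bounds, we may replace $\pmb\theta_i$ with $\pmb\theta_i^{(k+1)}$. Likewise, in \eqref{eq:delta} below we may regard $\pmb\lambda=(\lambda_{1k},\ldots,\lambda_{nk})$ as uniformly distributed in its box and independent of $\vec j=(j_1,\ldots,j_n)$.

A nonzero point is determined by its part $\vec y\in\Z^n\setminus\{\vec0\}$, where $|y_i|\leq2^{\rho_is}$. The conditions coming from the first $m-2$ columns hold with probability $O(2^{-(1-\sigma-\sigma')t})$. The last two columns give a vector $\pmb\e\equiv\sum y_i\pmb\theta_i^{(k+1)}\pmod{\Z^2}$ with $|\e_1|\ll2^{-\sigma't}$, $|\e_2|\ll2^{-\sigma t}$. We have $\vec x_{k+1}\equiv\kappa\vec x_k\pmod D$ with $D\nmid\kappa$. Hence there are integers $y_0$, $a$ with
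\[\langle\vec x_{k+1},\pmb\e\rangle=y_0,\qquad\langle\vec x_k,\pmb\e\rangle=a-\langle\vec y,\pmb\lambda\rangle,\qquad y_0\equiv\langle\vec y,\vec j\rangle+\kappa a\pmod D.\]
Writing $u_+=\max(u,0)$, we get
\begin{equation}\label{eq:delta}
  |y_0|\lle Y_0=2^{\sigma'(q_{k+1}-t)_+},\qquad
  |a-\langle\vec y,\pmb\lambda\rangle|\lle\delta=2^{-\sigma(t-q_k)-(\sigma'-\sigma)(t-q_{k+1})_+}.
\end{equation}
For $t\leq q_{k+1}+O(\log k)$ these are direct estimates. For larger $t$ we have $y_0=0$, and then $|\langle\vec x_k,\pmb\e\rangle|=|\e_1|D/x_{k+1,2}\ll\delta$.

\paragraph{Points with $a=0$.}

Let $y_l$ be the last nonzero coordinate of $\vec y$, and let $Y/2<|y_l|\leq Y\leq2^{\rho_ls}$. The second inequality in \eqref{eq:delta} holds with probability $\lle\min(1,\delta2^{\rho_lN_k}/Y)$. Lemma \ref{l:congruence} applies by the choice of $M$. Summing over dyadic $Y$, we find that the expected number of these points is
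\begin{equation}\label{eq:a=0}
  \lle1+2^{R_{l-1}s-(1-\sigma-\sigma')t}\,\frac{Y_0}D\min\big(2^{\rho_ls},\delta2^{\rho_lN_k}\big)
  \asymp1+2^{R_ls-t+q_k\Delta(t/q_k,\,s/q_k)},
\end{equation}
where $\Delta=\Delta_l^0$ if $t\leq q_{k+1}$, and $\Delta=\Delta_l^+$ otherwise.

In situation (a) the last exponent is nonpositive. This follows from Lemma \ref{l:vertex}, unless $\Delta=\Delta_l^+$ and $\rho_l\alpha<\sigma$. In that case a positive exponent would give $(1-\sigma)t<R_{l-1}s$, contrary to \eqref{eq:B_large}. In situation (b) the bound \eqref{eq:a=0} is $O(2^{s-t})$.

\paragraph{Points with $a\neq0$.}

Here $|\langle\vec y,\pmb\lambda\rangle|\geq1/2$. This excludes (b), and in (a) it gives $s\geq N_k-O(1)$ and $y_0=0$. As $|y_i|2^{-\rho_iN_k}\gg1$ for some $i$, the event $\|\langle\vec y,\pmb\lambda\rangle\|\lle\delta$ has probability $\lle\delta$, and $a$ is determined by $\vec y$ and $\pmb\lambda$. The congruence then holds with probability at most $(\eta D)^{-1}$, unless $\vec y$ is one of the $O(2^s/D)$ nonzero vectors divisible by $D$. So the expected number of these points is
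\[\lle2^{s-(1-\sigma-\sigma')t}\,\delta(\eta D)^{-1}\asymp\eta^{-1}2^{s-(1-\sigma)t-\sigma q_{k+1}}.\]
By \eqref{eq:B_large} this is less than $1$ for large $g$.

Thus \eqref{eq:goal} is proved. Furthermore, (b) and Lemma \ref{l:count} show that almost surely $\#(\cP(q_{k+1},N_k)\cap\La)\lle1$. Considering multiples, we see that for each $\e>0$ and large $k$ there are no nonzero points of $\La$ in $\cP((1-\e)q_{k+1},(1+\e)N_k)$. Hence $\hat\omega\leq\alpha$ and $\omega\leq A$. \qed

\subsection{Proof of Theorem \ref{t:sharp} for $m=1$}

Choose $x_k$ independently and uniformly among the primes in $[2^{q_k},2^{q_k+1}]$. Set $\vec p_{k_0}=\vec0$, and choose the coordinates of $\vec p_{k+1}\in\Z^n$ independently and uniformly subject to
\[\lambda_{ik}=x_kp_{k+1,i}/x_{k+1}-p_{ki}\in[2^{-\rho_iN_k},2^{1-\rho_iN_k}].\]
This is possible since $\rho_1\alpha<1$. Note that $x_{k+1}\nmid p_{k+1,i}$. The column $\Theta=\lim\vec p_k/x_k$ satisfies $\|x_k\theta_{i1}\|\asymp2^{-\rho_iN_k}$. So it is nondegenerate, $\omega\geq A$ and $\hat\omega\geq\alpha$.

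Let $t=Bs$ and $q_k+2\leq t<q_{k+1}+2$. As $B\geq\Phi_1^0=\rho_1^2A$, we have $s=O(q_k)$ uniformly in $g$. Write $x=x_k$, $\vec p=\vec p_k$, $\pmb\lambda=(\lambda_{ik})_i$. A nonzero point of $\cQ(t,s)\cap\La^\ast$ gives $\vec y\neq\vec0$ and $y_0\in\Z$ with $|\tr\Theta\vec y-y_0|\leq2^{-t}$. Multiplying by $x$, we get, for large $g$,
\begin{equation}\label{eq:m=1}
  \langle\vec y,\vec p\rangle=y_0x,\qquad|\langle\vec y,\pmb\lambda\rangle|\ll2^{q_k-t}.
\end{equation}
Let $y_l$ be the last nonzero coordinate of $\vec y$. Let $(t_l,s_l)$ be $q_k$ times the vertex of $\Delta_l^0$ if $R_l\alpha<1$, and of $\Delta_l^-$ otherwise. Set
\[Z=2^{q_k-t_l+\rho_lN_k}\leq2^{q_k},\qquad u=(s-s_l)_+.\]
Note that $t-t_l\geq B(s-s_l)$. Given $x$ and $\vec p$, the inequality in \eqref{eq:m=1} holds with probability
\[\ll\min\big(1,2^{t_l-t}Z/|y_l|\big)+2^{-s},\]
where the last term accounts for the discreteness of $\lambda_{lk}$.

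Fix a small $\e_0>0$ independent of $g$. If $u>\e_0q_k$, this probability is $O(2^{-s})$, which suffices. Let $u\leq\e_0q_k$. Until the end of the proof $\lle$ may also hide a factor $2^{O(u)}$, with a constant independent of $g$. We claim that

\medskip\noindent
$(\ast)$\quad\emph{the equation in \eqref{eq:m=1} implies $|y_l|\lle Z$, and the expected number of its solutions with $0<|y_l|\leq Y$ is $\lle Y/Z$.}
\medskip

\noindent
Summation over dyadic $Y$ then bounds the expectation in \eqref{eq:goal} by $2^{o(s)}(1+2^{O(u)-Bu})$, as required.

In proving $(\ast)$ we may assume $s\geq s_l$. Set $Y_i=2^{\rho_is}$, $P=x_{k-1}$, $\vec p'=\vec p_{k-1}$, and $\vec e=P\vec p-x\vec p'$. Then $e_i\asymp E_i=2^{(1-\rho_i\alpha)q_k}$, and $p_i$ is uniform on $J_i\asymp E_i/P$ consecutive integers.

Suppose $l\geq2$ and $J_l\geq Y_{l-1}$. Then $y_{l-1}p_{l-1}+y_lp_l$ takes any given value with probability $\ll\gcd(y_{l-1},y_l)/(|y_{l-1}|J_{l-1})$ if $y_{l-1}\neq0$, and $\ll1/J_{l-1}$ otherwise. By the divisor bound,
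\begin{equation}\label{eq:two_terms}
  \text{the sum of these bounds over $y_{l-1}$ is }\lle1/J_{l-1}.
\end{equation}

\paragraph{Case $R_l\alpha<1$.}

Here $s_l=q_k/R_l>\alpha q_k$ and $Z=2^{\rho_ls_l}$. If $l=1$, then $x\mid y_1$, and $(\ast)$ is clear. If $l\geq2$, then $J_l\geq Y_{l-1}$ and $Y_{l-1}J_{l-1}\gg\max(x,Y_lJ_l)$. Once $\vec y$, $x$ and $p_1,\ldots,p_{l-2}$ are fixed, $y_0$ has $O(Y_{l-1}J_{l-1}/x)$ possible values. By \eqref{eq:two_terms} the expectation is $\lle YY_1\cdots Y_{l-1}/x\lle Y/Z$.

\paragraph{Case $R_l\alpha\geq1$.}

Here $l\geq2$, $s_l\leq\alpha q_k$, $E_l=2^{R_{l-1}s_l}$ and $Z=2^{\rho_{l-1}s_l}E_{l-1}/E_l$. The integer $\ell=y_0P-\langle\vec y,\vec p'\rangle$ satisfies $\ell x=\langle\vec y,\vec e\rangle$, so $|\ell|\lle1$. If $R_l\alpha>1$, then $\ell=0$, whence $|y_l|E_l\ll Y_{l-1}E_{l-1}$. If $R_l\alpha=1$, then $Z=2^{\rho_ls_l}$. In both cases $|y_l|\lle Z$. Given $\ell$ and $y_2,\ldots,y_l$, the residue of $y_1$ modulo $P$ is fixed, and $y_1$ determines $y_0$.

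If $l\geq3$, then $J_l\geq Y_{l-1}$, and by \eqref{eq:two_terms} the expectation is $\lle YY_1\cdots Y_{l-2}/(PJ_{l-1})\lle Y/Z$.

Let $l=2$, so that $Z=E_1$. If $\ell\neq0$, then $R_2\alpha=1$ and $E_1E_2\asymp x$. For given $\vec y$ and $\ell$ the pair $(e_1,e_2)$ determines $(x,p_1,p_2)$, and this pair lies in a fixed sublattice of $\Z^2$ of index $P$. So the probability is $\lle E_1E_2/(PxJ_1J_2)\asymp P/x$, and the expectation is $\lle YY_1/x\lle Y/Z$.

If $\ell=0$, then $(-y_0,y_1,y_2)$ is proportional to $(x,p_1,p_2)\times(P,p_1',p_2')$. This leaves $O(bY/E_1)$ solutions, where $b\ll E_1$ is the greatest common divisor of the coordinates of the product. Given $x$ and $d<x$, the condition $d\mid b$ determines $p_1$, $p_2$ modulo $d$. Hence $b>k^2$ has probability $\ll\sum_{k^2<d\ll E_1}(d^{-1}+J_1^{-1})^2\ll k^{-2}$. Almost surely this happens for finitely many $k$ only, so we may leave this event out of the expectation. This proves $(\ast)$ and Theorem \ref{t:sharp}. \qed

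\section{Joint spectrum: necessity}\label{sec:necessity}

Now $n=1$, $m=2$. For integer vectors $\vec x=(x_1,x_2,x_3)$ and $\vec y=(p_1,p_2,Q)$ set
\begin{align*}
  L(\vec x)&=\theta_1x_1+\theta_2x_2+x_3,& q(\vec x)&=\log|(x_1,x_2)|_{\pmb\sigma},& N(\vec x)&=-\log|L(\vec x)|,\\
  \e_\nu(\vec y)&=Q\theta_\nu-p_\nu,& s(\vec y)&=\log|Q|,& t(\vec y)&=-\log|(\e_1,\e_2)|_{\pmb\sigma}.
\end{align*}
We have
\begin{equation}\label{eq:product}
  \langle\vec x,\vec y\rangle=QL(\vec x)-x_1\e_1(\vec y)-x_2\e_2(\vec y).
\end{equation}
So, with $C$ denoting large constants that depend only on the weights,
\begin{equation}\label{eq:orth}
  q(\vec x)\leq t(\vec y)-C,\quad s(\vec y)\leq N(\vec x)-C\implies\vec x\perp\vec y.
\end{equation}
Up to signs, the triple $(\e_1,\e_2,Q)$ of $\vec x\times\vec x'$ is the cross product of the triples $(x_1,x_2,L)$ of $\vec x$ and $\vec x'$. The same holds with the two kinds of triples interchanged.

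\begin{lemma}\label{l:diagonal}
  Assume \eqref{eq:C1} and \eqref{eq:C2}. Then \eqref{eq:C3} holds if $h\geq g$, and \eqref{eq:C4}, \eqref{eq:C5} hold if $g\geq h$. They hold strictly if, moreover, $g$, $h$ are finite and \eqref{eq:C2} is strict.
\end{lemma}

\begin{proof}
  By monotonicity we may take $g=h$. Then \eqref{eq:C5} is obvious, and \eqref{eq:C3} follows from $g\geq\alpha\beta$ and $\alpha\leq\sigma_1\alpha\beta+\sigma_2$. The maximum in \eqref{eq:C4} is at most $(1-\sigma_1/\alpha)/\beta$, so \eqref{eq:C4} also follows from $g\geq\alpha\beta$.
\end{proof}

Let $(A,\alpha,B,\beta)$ be the exponents of a nondegenerate $\Theta$. As mentioned above, \eqref{eq:C1} is known, and it gives $\beta=\sigma_1^{-1}$ if $\alpha=+\infty$. Passing from $\vec y$ to $\vec x=(Q,0,-p_1)$ proves \eqref{eq:C5}. If $\alpha=1$, then $\beta=1$, and \eqref{eq:C3}, \eqref{eq:C4} are just \eqref{eq:German} for $\Theta$ and $\tr\Theta$. So let $\alpha>1$, and hence $\beta>1$.

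Let $\vec x_i$ and $\vec y_j$ be the two sequences of best approximations, with parameters $q_i$, $N_i$ and $s_j$, $t_j$. Write $\lesssim$ for inequality up to a factor $1+o(1)$. Then
\[\alpha q_{i+1}\lesssim N_i\lesssim Aq_i,\qquad\beta s_{j+1}\lesssim t_j\lesssim Bs_j.\]
There is a $\vec y\neq\vec0$ with $s(\vec y)\leq N_i-C$ and $t(\vec y)\gtrsim\beta N_i$. There is also an $\vec x\neq\vec0$ with $N(\vec x)\geq s_j+C$ and $q(\vec x)\lesssim s_j/\alpha$. Both may be taken primitive. By \eqref{eq:orth} we obtain:

(I) a primitive $\vec y\perp\vec x_i,\vec x_{i+1}$ has $t(\vec y)\gtrsim\beta N_i$, and $q_{i+2}\gtrsim\beta N_i$ unless $\vec y\perp\vec x_{i+2}$;

(II) a primitive $\vec x\perp\vec y_{j-1},\vec y_j$ has $q(\vec x)\lesssim s_j/\alpha$ and $N(\vec x)\geq s_j$, and $t_{j-2}\lesssim s_j/\alpha$ unless $\vec x\perp\vec y_{j-2}$.

\paragraph{Checking \eqref{eq:C2}.}

We follow Jarn\'{i}k \cite{jarnik54}. By (I), (II) and nondegeneracy, neither sequence eventually lies in a plane. Hence infinitely often $N_{i+1}\gtrsim\alpha q_{i+2}\gtrsim\alpha^2\beta q_{i+1}$, and infinitely often $t_{j-1}\gtrsim\beta s_j\gtrsim\alpha\beta^2s_{j-1}$. If $\hat\omega=+\infty$, the argument works with every finite $\alpha>1$ and gives $B=+\infty$. From now on $\alpha$ is finite.

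\paragraph{Checking \eqref{eq:C3}.}

By Lemma \ref{l:diagonal} we may assume $h<g$. Let $N_i/q_i\to A$ along a subsequence, and take $\vec y$ from (I). Then
\[N_i/h\lesssim t(\vec y)/B\lesssim s(\vec y)\lesssim\sigma_1q_{i+1}+\sigma_2q_i\lesssim\sigma_1N_i/\alpha+\sigma_2q_i.\]
This gives the inequality with $\sigma_2$ and settles the case $g=+\infty$.

For finite $g$ take the least $j$ with $t_j\geq q_i+C$. Then $s_j\lesssim q_i/\beta$, $t_j\lesssim hq_i$ and $s_{j+1}\lesssim t_j/\beta$. By \eqref{eq:orth} the product $\vec y_j\times\vec y_{j+1}$ is a nonzero integer multiple of $\vec x_i$. So the first two coordinates of $\vec x_i$ are $O(2^{s_{j+1}-\sigma_2t_j})$ and $O(2^{s_{j+1}-\sigma_1t_j})$. Since $q_{i+1}\lesssim gq_i$ and $t_j<gq_i$,
\[\alpha gq_i/h\lesssim s(\vec y)\lesssim s_{j+1}+\sigma_1(gq_i-t_j)\lesssim\big(\sigma_1g+(\beta^{-1}-\sigma_1)h\big)q_i.\]

\paragraph{Checking \eqref{eq:C4}.}

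We may assume $g<h$. Then $B$ is finite by \eqref{eq:C5}. Let $t_j/s_j\to B$ along a subsequence. We measure all logarithms in units of $s_j$ and omit terms $o(1)$. Set $e_\nu=-\log|\e_\nu(\vec y_j)|\geq\sigma_\nu B$. The vector $\vec x$ from (II) has $N(\vec x)\leq Aq(\vec x)\leq g$. As $t_{j-1}\geq\beta$, estimating $L(\vec y_{j-1}\times\vec y_j)$ gives
\begin{equation}\label{eq:g}
  g\geq\min(\sigma_1\beta+e_2,\ \sigma_2\beta+e_1).
\end{equation}
Thus $g\geq\sigma_1\beta+\sigma_2B$, which is the first inequality.

Take the largest $i$ with $q_i\leq t_j-C$. Then $N_i\geq\alpha B$, $q_i\geq B/g>\beta$ and $N_{i-1}\geq\alpha q_i$. By \eqref{eq:orth} the product $\vec x_{i-1}\times\vec x_i$ is a nonzero integer multiple of $\vec y_j$. Hence $e_2\geq(\alpha-\sigma_1)q_i$ and $e_1\geq(\alpha-\sigma_2)q_i$. Now \eqref{eq:g} gives the second inequality $g\geq\sigma_1\beta+(\alpha-\sigma_1)B/g$.

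The third one reads $g\geq\sigma_1\beta+E$, where $E=\sigma_1B(1-\sigma_1/\alpha)$. Suppose the second coordinate of $\vec x_i$ vanishes. Then the first one divides the denominator of $\vec y_j$, so $q_i\leq1/\sigma_1$ and $\sigma_1B\leq g$. Hence $\sigma_1\beta+E\leq g$ by \eqref{eq:C2}.

Otherwise \eqref{eq:product}, applied to $\vec x_i\perp\vec y_j$, gives
\[e_2\geq\min\big(\sigma_1(B-q_i),\ \alpha B-1\big)=\sigma_1(B-q_i).\]
Averaging this and $e_2\geq(\alpha-\sigma_1)q_i$ with coefficients $1-\sigma_1/\alpha$ and $\sigma_1/\alpha$, we get $e_2\geq E$. Also $\sigma_2\beta+\sigma_1B\geq\sigma_1\beta+E$, because $B\geq\alpha\beta$ and $\sigma_1^2\geq\sigma_1-\sigma_2$. It remains to apply \eqref{eq:g}. \qed

\section{Joint spectrum: sufficiency}\label{sec:sufficiency}

For $\sigma_1=\sigma_2$ Theorem \ref{t:spectrum} is Laurent's theorem, so let $\sigma_1>\sigma_2$. As in \cite{laurent}, we obtain $\Theta$ from a chain of rational points and lines. The new difficulty is that $x_2$ is an integer which has to be much smaller than $x_1$. It is handled in Lemmas \ref{l:jump} and \ref{l:generic}.

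\subsection{`States' and `moves'}

\begin{definition}
  Let $\vec x\perp\vec y$ be primitive, with $Q>0$. Define $q$, $N$, $t$ by
  \[|x_1|=2^{\sigma_1q},\qquad Q=2^N,\qquad|x_2|=2^{N-\sigma_1t}.\]
  We call $(\vec x,\vec y)$ a \emph{state} of \emph{size} $N$ and \emph{type} $(N/q,\,t/N)$ if
  \begin{equation}\label{eq:state}
    0<N-\sigma_1t<\sigma_2q,\qquad\sigma_2t<N-\sigma_1q.
  \end{equation}
  A state is \emph{$\e$-generic} if every integer $\vec z\perp\vec y$ outside $\Z\vec x$ satisfies
  \[\max(|z_1|,|x_1|)\cdot\max(|z_2|,1)\geq Q^{1-\e}.\]
\end{definition}

Conditions \eqref{eq:state} say that the type lies in the set $\cU$ of pairs $(\alpha,\beta)$ satisfying \eqref{eq:C1} strictly. They imply $q(\vec x)=q<N<t$. In the coordinates $(\alpha^{-1},\beta)$ the set $\cU$ is convex and nonempty, so it is dense in the set \eqref{eq:C1}. Taking $\vec x=(x_1,x_2,0)$ and $\vec y=(x_2,-x_1,Q)$ with coprime $x_1$, $x_2$, we get large states with type arbitrarily close to any point of $\cU$. We identify $\vec y^\perp\cap\Z^3$ with its projection to the plane $(z_1,z_2)$, which is a lattice of determinant $Q$.

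A \emph{move} from $(\vec x,\vec y)$ to $(\vec x',\vec y')$ consists in choosing a primitive $\vec x'\perp\vec y$, and then $\vec y'$ with $\vec y\times\vec y'=\pm\vec x'$. Any multiple of $\vec y$ may be added to $\vec y'$, so $Q'\geq2Q$ can be prescribed up to a bounded factor. We use three kinds of moves. In describing them we fix the types and the ratio $N'/N$ that we aim at, let $N$ be large, and write $a'=\sigma_1q'$, $b'=N'-\sigma_1t'$.

\paragraph{Slide.}
Take $\vec x'=\vec x$ and $2Q\leq Q'<3Q$. Repeated slides raise $t$ to any prescribed value, up to $O(1)$. They preserve $q$, $N-\sigma_1t$ and \eqref{eq:state}, and increase both components of the type.

\paragraph{Turn.}
This move reaches, up to $O(1)$, any parameters satisfying \eqref{eq:state} with $q'=t$ and $b'>N-\sigma_1t$. Take $\vec x'$ with $\vec x\times\vec x'=\pm\vec y$, and add a multiple of $\vec x$ to get $x_2'\in[2^{b'},2^{b'+1}]$. Since $\sigma_1q+b'<\sigma_1q+\sigma_2t<N$, the equality $|x_1x_2'-x_2x_1'|=Q$ gives $|x_1'|\asymp2^{\sigma_1t}$.

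\paragraph{Jump.}
This is the move given by the following Lemma.

\begin{lemma}\label{l:jump}
  Let $q'$, $N'$, $t'$ satisfy \eqref{eq:state}, $q'>t$ and $a'+b'>N$. Let $\e$ be small and let $(\vec x,\vec y)$ be $\e$-generic. Then some move reaches these parameters up to $O(\e N)$ and has the property that
  \begin{equation}\label{eq:jump}
    |z_1x_2'-z_2x_1'|\gg Q^{1-3\e}|x_1'|/Z,\qquad Z=\max(|z_1|,|x_1|),
  \end{equation}
  for all integer $\vec z\perp\vec y$ outside $\Z\vec x\cup\Z\vec x'$ with $z_2\neq0$.
\end{lemma}

\begin{proof}
  Choose $\xi$ uniformly in $[\Xi,2\Xi]$, where $\Xi=2^{b'-a'}<2^{(\sigma_2-\sigma_1)q}$. Call $\vec z\perp\vec y$ bad if $\vec z\notin\Z\vec x$, $z_2\neq0$, $Z\leq2^{a'}$ and $|z_2-\xi z_1|\leq Q^{1-3\e}/Z$. If there is a bad vector, there is a primitive one. By genericity a bad vector has $|z_2|\asymp\Xi|z_1|$ and $\Xi Z^2\gg Q^{1-\e}$. As $\Xi x_1^2<2^q$, it has $Z=|z_1|$.

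  So, for $Z$ in a dyadic range, there are $\ll1+\Xi Z^2/Q\ll\Xi Z^2Q^{\e-1}$ primitive candidates. Each is bad with probability $\ll Q^{1-3\e}/(\Xi Z^2)$. The total probability is $O(NQ^{-2\e})$, and we can fix $\xi$ with no bad vectors.

  Minkowski's theorem gives a primitive $\vec x'\perp\vec y$ with $|x_1'|\leq2^{a'}$ and $|x_2'-\xi x_1'|\leq2^{N-a'}$. It is not $\pm\vec x$, since $|x_2-\xi x_1|\asymp|x_2|$ and $q'>t$. If $x_2'=0$, genericity gives $\Xi Q^{1-\e}\leq2^{N-a'}$, i.e.\ $b'\leq\e N$, which is false. As $\vec x'$ is not bad, $|x_1'|\geq2^{a'}Q^{-3\e}$. Then $|x_2'|\asymp\Xi|x_1'|$, because $a'+b'>N$.

  If $Z\leq|x_1'|Q^{-2\e}$, then \eqref{eq:jump} follows from
  \[|z_1x_2'-z_2x_1'|\geq|x_1'||z_2-\xi z_1|-|z_1|2^{N-a'}.\]
  Otherwise it follows from $|z_1x_2'-z_2x_1'|\geq Q$.
\end{proof}

\subsection{Reaching a generic state}

\begin{lemma}\label{l:generic}
  Let $(\alpha,\beta)\in\cU$ and $\e>0$. From any sufficiently large state with type sufficiently close to $(\alpha,\beta)$ one can reach an $\e$-generic state by turns, all the types on the way being within $\e$ of $(\alpha,\beta)$.
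\end{lemma}

\begin{proof}
  Set $G=\alpha\beta>1$. After a few turns we may assume that the state has type $(\alpha,\beta)$ and size $N_0$, up to bounded errors in its parameters. Set
  \[N_k=G^kN_0,\qquad W_k=2^{(1-\sigma_1\beta)N_k},\qquad U_k=2^{N_k-N_{k-1}},\qquad D_k=W_k/W_{k-1}.\]
  Then $D_{k+1}=D_k^G$ and $U_k\geq D_k^2$. Denote by $w_k$ the second coordinate of $\vec x_k$. Turns provide a basis $\vec x_0,\vec x_1,\vec x_2$ of $\Z^3$ with $w_k\in[W_k,2W_k]$. We continue by
  \[\vec x_{k+1}=\vec x_{k-2}+u\vec x_{k-1}+v\vec x_k,\qquad\vec y_k=\pm\vec x_k\times\vec x_{k+1},\]
  with integers $u\in[U_k,2U_k]$ and $v$ such that $w_{k+1}\in[W_{k+1},2W_{k+1}]$. By induction $Q_k\asymp uQ_{k-1}$, since the third coordinate of $\vec x_k\times\vec x_{k-2}$ is $O(Q_{k-1})$. So these steps are turns, with errors $O(k)$ in the parameters. We shall show that many triples $(w_{k-1},w_k,w_{k+1})$ can be reached.

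  Call the pair $(w_{k-1},w_k)$ \emph{good} if the parallelogram
  \[\Pi_k=\big\{(j,i)\in\R^2\,\big|\,|j|\leq U_k,\ |jw_{k-1}-iw_k|\leq4W_{k-2}\big\},\]
  of area $\asymp U_kW_{k-2}/W_k$, contains two independent integer points. In that case the number of integer points in any translate of a symmetric convex set containing $\Pi_k$ is at most a constant times its area.

  We can make $(w_2,w_3)$ good. Choose $u$ so that $w_3=jw_2+r$ with $w_1\leq r<2w_1$. Then $\Pi_3$ contains $(j,1)$ and $(ij+1,i)$, where $i=\lfloor w_2/r\rfloor$.

  Next, if $(w_{k-1},w_k)$ is good, then so is $(w_k,w_{k+1})$ for at least half of the $u$ and all admissible $v$. Indeed, suppose the new pair is not good. By Minkowski's second theorem there is a nonzero $(j,i)$ with $|j|\ll W_{k+1}/W_{k-1}$ and $|jw_k-iw_{k+1}|\ll W_{k+1}/U_{k+1}$. Hence
  \[1\leq|i|\ll D_k,\qquad\|i(w_{k-2}+uw_{k-1})/w_k\|\ll\delta=D_k^{-\min(G,1+1/G)}.\]
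  If $u$ and $u'$ share the same $i$, then $J=i(u-u')$ satisfies $|J|\ll D_kU_k$ and $\|Jw_{k-1}/w_k\|\ll\delta$. The old pair is good and $\delta\geq W_{k-2}/W_k$, so there are $O(D_kU_k\delta)$ such $J$. By the divisor bound the number of exceptional $u$ is $\ll D_k+U_k^{1+o(1)}D_k\delta=o(U_k)$.

  Let $\mathcal R_k$ be the set of triples $(w_{k-2},w_{k-1},w_k)$ reachable through good pairs. At least $\gg U_kW_{k+1}/W_k$ choices of $(u,v)$ lead from each triple of $\mathcal R_k$ into $\mathcal R_{k+1}$. The choices leading to a given triple of $\mathcal R_{k+1}$ have $(u,-v)$ in a translate of $\Pi_k$, so their number is $\ll U_kW_{k-2}/W_k$. Thus $\#\mathcal R_{k+1}\gg\#\mathcal R_k\cdot W_{k+1}/W_{k-2}$, and
  \[\#\mathcal R_{k+1}\geq2^{-o(N_k)}W_{k-1}W_kW_{k+1}\qquad(k\to\infty).\]
  So a proportion $2^{-o(N_k)}$ of all pairs $(w_k,w_{k+1})$ is reachable.

  Let $K=2^{\e N_k/2}$. Fix $w_k$, and consider the residues $w_{k+1}$ for which $iw_{k+1}\equiv z\pmod{w_k}$ with some $i\geq1$ and $z$ satisfying $i\max(|z|,1)\leq w_k/K$. Those with $z\neq0$ number $O(w_k\log w_k/K)$. Those with $z=0$ have $\gcd(w_k,w_{k+1})\geq K$ and number at most $w_k^{1+o(1)}/K$. Hence, for large $k$, some reachable pair is of neither kind.

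  For this pair every $\vec z=i\vec x_{k+1}+j\vec x_k$ with $i\neq0$ has $|i|\max(|z_2|,1)>w_k/K$. Also $|i|Q_k\leq|z_1|w_k+|z_2x_{k1}|$, so either $|z_1|\geq|i|Q_k/(2w_k)$ or $|z_2x_{k1}|\geq Q_k/2$. Therefore $(\vec x_k,\vec y_k)$ is $\e$-generic.
\end{proof}

\subsection{Exponents of the limit point}

Consider an infinite chain of states $(\vec x_k,\vec y_k)$, with parameters $q_k$, $N_k$, $t_k$, joined by moves. Suppose that infinitely many moves are not slides, that the margins in \eqref{eq:state} tend to infinity, and that $\e\to0$ along the jumps. If the $k$-th state is left by a turn or a jump, set
\[M_k=N_{k+1}-\sigma_1(q_{k+1}-t_k).\]

\begin{lemma}\label{l:limit}
  The rational points $(p_{k1}/Q_k,\,p_{k2}/Q_k)$ converge to a nondegenerate $\Theta$ with
  \begin{gather*}
    \hat\omega=\liminf\frac{N_k}{q_k},\qquad\tr{\hat\omega}=\liminf\frac{t_k}{N_k},\qquad\tr\omega=\limsup\frac{t_{k+1}}{N_k},\\
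    \limsup\frac{M_k}{q_k}\leq\omega\leq\max\Big(\limsup\frac{M_k}{q_k},\ \sigma_1^2\tr\omega\Big).
  \end{gather*}
\end{lemma}

\begin{proof}
  The points with indices $k$ and $k+1$ differ by $2^{-\sigma_1t_{k+1}}/Q_k$ in the first coordinate, and by at most $2^{-\sigma_2t_{k+1}}/Q_k$ in the second. Both $Q_k$ and $2^{\sigma_1t_k}$ at least double at each move. So the limit exists, and $t(\vec y_k)=t_{k+1}+O(1)$. If $L(\vec z)=0$, then $\vec z\perp\vec y_k$ for all large $k$ by \eqref{eq:orth}. Then $\vec z\in\Z\vec x_k$ for all large $k$, and $\vec z=\vec0$.

  Complete $\vec x_k$ to a basis of $\vec y_k^\perp\cap\Z^3$ by a vector $\vec z$ with $|z_2|\leq|x_{k2}|$. Both vectors have $q\leq t_k+O(1)$, and hence $N\geq N_k-O(1)$ by \eqref{eq:product}. A vector $\vec y$ with $s(\vec y)\leq N_k-C$ and $t(\vec y)\geq t_k+C$ is therefore a multiple of $\vec y_k$, so it is zero. This gives $\tr\omega$ and $\tr{\hat\omega}$. Similarly, a vector $\vec z$ with $q(\vec z)<q_k$ and $N(\vec z)\geq N_k+C$ is orthogonal to $\vec y_{k-1}$ and $\vec y_k$, so it is zero. Hence $\hat\omega\leq\liminf N_k/q_k$.

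  Let $\vec z\perp\vec y_k$, $\vec z\notin\Z\vec x_{k+1}$ and $q(\vec z)\leq t_{k+1}-C$. By \eqref{eq:product},
  \begin{equation}\label{eq:L}
    |L(\vec z)|\asymp\frac{|\langle\vec z,\vec y_{k+1}\rangle|}{Q_{k+1}}=\frac{|z_1x_{k+1,2}-z_2x_{k+1,1}|}{Q_kQ_{k+1}}.
  \end{equation}
  At a turn or a jump this gives $N(\vec x_k)=M_k+O(1)$, and so the lower bound for $\omega$.

  At a jump let $t_k\leq q<q_{k+1}$. Minkowski's theorem provides a nonzero $\vec z\perp\vec y_k$ with $|z_1|\leq2^{\sigma_1q}$ and $|z_2-z_1x_{k+1,2}/x_{k+1,1}|\leq2^{N_k-\sigma_1q}$. By \eqref{eq:state} and \eqref{eq:L}, up to $O(1)$,
  \[q(\vec z)\leq q,\qquad N(\vec z)\geq N_{k+1}-\sigma_1(q_{k+1}-q)\geq qN_{k+1}/q_{k+1}.\]
  For $q_k\leq q\leq t_k$, at a turn or a jump, $\vec x_k$ serves the same purpose. This gives $\hat\omega$.

  Finally, let $\vec z$ be a multiple of no $\vec x_k$, with $q(\vec z)$ large and $N(\vec z)\geq q(\vec z)+2C$. Choose $k$ with $t_k<q(\vec z)+C\leq t_{k+1}$. Then $\vec z\perp\vec y_k$, and \eqref{eq:L} gives $N(\vec z)\leq N_{k+1}+O(1)$. At a slide this is at most $q(\vec z)+O(1)$. At a turn it is $M_k+O(1)$, while $q(\vec z)\geq q_k$. At a jump with $z_2\neq0$ we get from \eqref{eq:jump}
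  \[N(\vec z)\leq N_{k+1}-\sigma_1q_{k+1}+\sigma_1q(\vec z)+o(N_k),\]
  so $N(\vec z)/q(\vec z)\lesssim M_k/t_k\leq M_k/q_k$. At a jump with $z_2=0$ genericity gives $|z_1|\geq Q_k^{1-\e}$. Then $q(\vec z)\gtrsim N_k/\sigma_1$, and $N(\vec z)\lesssim\sigma_1t_{k+1}$ by \eqref{eq:L}. This proves the upper bound for $\omega$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:spectrum}}

Call a quadruple \emph{strict} if it is finite and satisfies \eqref{eq:C1}--\eqref{eq:C5} strictly. Fix one, and call the states of type $(\alpha,\beta)$ \emph{basic}. The \emph{costs} of a turn or a jump are the ratios $M_k/q_k$ and $t_{k+1}/N_k$; a slide has only the second cost. The values below are attained with arbitrarily small errors when the size is large and $\e$ is small. A turn between basic states costs $\alpha^2\beta<A$ and $\alpha\beta^2<B$.

\paragraph{Attaining $A$.}

Set
\[\alpha'=\max\Big(\alpha,\ \frac{g(\alpha/h-\sigma_1)}{1-\sigma_1\beta}\Big).\]
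By \eqref{eq:C1}--\eqref{eq:C3} we have $(\alpha',\beta)\in\cU$ and $\alpha'\beta<\min(g,h)$. Turn from a basic state to the type $(\alpha',\beta)$. This costs $\alpha\alpha'\beta<A$ and $\alpha'\beta^2<B$. Slide until $t=gq$, so that $N=(\alpha'(1-\sigma_1\beta)+\sigma_1g)q\geq\alpha gq/h$. Then turn to a basic state. This costs exactly $A$, and $\alpha\beta gq/N\leq B$. The slides cost less than the last number.

\paragraph{Attaining $B$.}

Set
\[\beta'=\max\Big(\beta,\ \frac{B(1-\sigma_1/\alpha)}{g-\sigma_1\beta}\Big).\]
By \eqref{eq:C1}, \eqref{eq:C2} and the three parts of \eqref{eq:C4} we have $(\alpha,\beta')\in\cU$ and $\alpha\beta'<g$. Use Lemma \ref{l:generic} to reach an $\e$-generic basic state, and take its size as the unit. We jump to the type $(\alpha,\beta')$ with $t'=B$, so that $q'=B/(\alpha\beta')$.

Let us check the hypothesis of Lemma \ref{l:jump}. If $\beta'=\beta$, then $q'=h/\alpha>\beta'$. Otherwise $(\alpha-\sigma_1)q'=g-\sigma_1\beta>(\alpha-\sigma_1)\beta'$. In both cases $q'>\beta'\geq\beta=t$, and
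\[a'+b'=q'\big(\sigma_1+\alpha(1-\sigma_1\beta')\big)>\sigma_1\beta'+\alpha\beta'(1-\sigma_1\beta')>1.\]
The jump costs $\alpha((\alpha-\sigma_1)q'+\sigma_1\beta)\leq A$, and exactly $B$. Then turn to a basic state. This costs $\alpha^2\beta'<A$ and $\alpha\beta\beta'<\alpha\beta'q'=B$.

In both routes every type is componentwise at least $(\alpha,\beta)$.

\paragraph{Passing to the limit.}

Every quadruple listed in Theorem \ref{t:spectrum} is a limit of strict ones. Indeed, let $\alpha$ be finite. If $g<h$, increase $g$ slightly. If $h<g$, increase $h$ slightly, and replace $g$ with a large finite number if it is infinite. If $g=h$, replace both with a nearby finite number greater than $\alpha\beta$. By monotonicity and Lemma \ref{l:diagonal}, conditions \eqref{eq:C2}--\eqref{eq:C5} become strict, and we can then move $(\alpha,\beta)$ into $\cU$. For the exceptional quadruple let $(\alpha,\beta)\in\cU$ tend to $(+\infty,\sigma_1^{-1})$, with $g=h=2\alpha\beta$.

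Take strict quadruples $(A_\nu,\alpha_\nu,B_\nu,\beta_\nu)\to(A,\alpha,B,\beta)$. At stage $\nu$ first make so many turns between basic states that all the errors of this stage are less than $1/\nu$ and all the margins in \eqref{eq:state} exceed $\nu$. Then follow the two routes above. Finally, pass to the type $(\alpha_{\nu+1},\beta_{\nu+1})$ by turns, moving in small steps along a segment in the coordinates $(\alpha^{-1},\beta)$. The condition $b'>N-\sigma_1t$ holds if the steps are small enough, and the costs of these turns tend to $\alpha^2\beta\leq A$ and $\alpha\beta^2\leq B$.

By Lemma \ref{l:limit} the limit point has $\hat\omega=\alpha$, $\tr{\hat\omega}=\beta$, $\tr\omega=B$ and $A\leq\omega\leq\max(A,\sigma_1^2B)$. By \eqref{eq:C5} we get $\omega=A$. \qed

\begin{thebibliography}{99}

\bibitem{khintchine} A.\,Ya.\,Khintchine, \emph{\"Uber eine Klasse linearer Diophantischer Approximationen}, Rend. Circ. Mat. Palermo \textbf{50} (1926), 170--195.

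\bibitem{dyson} F.\,J.\,Dyson, \emph{On simultaneous Diophantine approximations}, Proc. London Math. Soc. (2) \textbf{49} (1947), 409--420.

\bibitem{laurent} M.\,Laurent, \emph{Exponents of Diophantine approximation in dimension two}, Canad. J. Math. \textbf{61} (2009), 165--189.

\bibitem{jarnik38} V.\,Jarn\'{i}k, \emph{Zum Khintchineschen ``\"Ubertragungssatz''}, Trav. Inst. Math. Tbilissi \textbf{3} (1938), 193--212.

\bibitem{bugeaud_laurent} Y.\,Bugeaud, M.\,Laurent, \emph{On transfer inequalities in Diophantine approximation, II}, Math. Z. \textbf{265} (2010), 249--262.

\bibitem{german12} O.\,N.\,German, \emph{On Diophantine exponents and Khintchine's transference principle}, Mosc. J. Comb. Number Theory \textbf{2}:2 (2012), 22--51.

\bibitem{schleischitz} J.\,Schleischitz, \emph{Optimality of two inequalities for exponents of Diophantine approximation}, arXiv:2102.03154.

\bibitem{cggms} S.\,Chow, A.\,Ghosh, L.\,Guan, A.\,Marnat, D.\,Simmons, \emph{Diophantine transference inequalities: weighted, inhomogeneous, and intermediate exponents}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 643--671.

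\bibitem{german20} O.\,N.\,German, \emph{Transference theorems for Diophantine approximation with weights}, Mathematika \textbf{66} (2020), 325--342; arXiv:1905.01512.

\bibitem{german22} O.\,N.\,German, \emph{Multiparametric geometry of numbers and its application to splitting transference theorems}, arXiv:2007.02814.

\bibitem{summerer} L.\,Summerer, \emph{A geometric proof of Jarnik's identity in the setting of weighted simultaneous approximation}, arXiv:1912.04574.

\bibitem{german23} O.\,N.\,German, \emph{Geometry of Diophantine exponents}, Russian Math. Surveys \textbf{78}:2 (2023), 273--347.

\bibitem{marnat} A.\,Marnat, \emph{There is no analogue to Jarn\'{i}k's relation for twisted Diophantine approximation}, arXiv:1409.6665.

\bibitem{marnat_thesis} A.\,Marnat, \emph{Sur le spectre des exposants d'approximation diophantienne classiques et pond\'er\'es}, PhD thesis, Universit\'e de Strasbourg, 2015.

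\bibitem{gillet_soule} H.\,Gillet, C.\,Soul\'e, \emph{On the number of lattice points in convex symmetric bodies and their duals}, Israel J. Math. \textbf{74} (1991), 347--357.

\bibitem{shparlinski} I.\,E.\,Shparlinski, \emph{Modular hyperbolas}, Jpn. J. Math. \textbf{7} (2012), 235--294.

\bibitem{jarnik54} V.\,Jarn\'{i}k, \emph{Contribution \`a la th\'eorie des approximations diophantiennes lin\'eaires et homog\`enes}, Czechoslovak Math. J. \textbf{4} (1954), 330--353.

\end{thebibliography}

\end{document}
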